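\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\divergence}{div}

\newcommand{\cL}{\mathcal{L}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[A Converse to the Singularity Theorems]{A converse to the singularity theorems for the Ricci and Bakry-Emery-Ricci tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a converse to the Penrose singularity theorem, without any symmetry assumption. An asymptotically flat, nowhere expanding initial data set has a nonspacelike complete, globally hyperbolic development with positive Ricci curvature in nonspacelike directions if and only if it contains no weakly outer trapped set. For arbitrary asymptotically flat data, it suffices that there be no trapped set in the generalized sense of Bray and Khuri. We also determine, in spatial dimensions other than four, which interiors of compact manifolds carry static space-times of this kind. Neither characterization changes if the Ricci tensor is replaced by a Bakry-Emery-Ricci tensor.
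\end{abstract}
\maketitle

\section{Introduction}

The singularity theorems of Penrose \cite{P} and of Hawking and Penrose \cite{HP} deduce geodesic incompleteness from a curvature condition, a causality condition, and an initial condition such as the presence of a closed trapped surface. Much work has gone into weakening the curvature condition. Case \cite{C} showed that the Ricci tensor may be replaced by the Bakry-Emery-Ricci tensor
\[ \Ric_f^m = \Ric + \Hess f - \frac{1}{m}df\otimes df, \]
where $0<m\leq\infty$ and $f$ is bounded above if $m=\infty$; see also \cite{GW}. We call such a pair $(f,m)$ a \emph{weight}. Very recently, Minguzzi, Ohanyan and Takahashi \cite{MOT} proved Bartnik's conjecture and removed the generic condition for globally hyperbolic space-times.

These results give sufficient conditions for a singularity. Some initial condition is needed, as Senovilla's nonsingular cosmology \cite{S1} shows, but to our knowledge no converse has been proved; see \cite{S2} for a discussion of the role of this hypothesis. In this paper, we ask exactly which initial data force a singularity. We also consider, in this setting, the question at the end of \cite{C} of how much weaker the weighted curvature condition is. Its Riemannian analogue was recently answered by Li \cite{Li}.

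An \emph{initial data set} $(S,h,k)$ is a connected Riemannian manifold of dimension $n\geq3$ with a symmetric two-tensor $k$. A \emph{development} is a space-time containing $S$ as a Cauchy surface with induced metric $h$ and second fundamental form $k$. A \emph{future development} is the causal future of $S$ in a development. As in the singularity theorems, no field equation is imposed. For a unit vector $\nu$, let $P(\nu)$ be the trace of $k$ over $\nu^\perp$, so that a hypersurface of $S$ with normal $\nu$ and mean curvature $H$ has null expansions $P\pm H$. The data are \emph{nowhere expanding} if $P\leq0$. This class describes gravitational collapse, and contains all time-symmetric data.

We say that a space-time is \emph{strictly convergent} if $\Ric(v,v)>0$ for all nonzero nonspacelike vectors $v$. This implies both the timelike convergence condition and the generic condition. Our main result is the following.

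\begin{thm}[Converse Theorem] \label{converse} Let $(S,h,k)$ be asymptotically flat and nowhere expanding. Then the following are equivalent:
\begin{itemize}
\item[(1)] There is a strictly convergent development which is nonspacelike geodesically complete in both time directions.
\item[(2)] There is a future null complete development with a weight such that $df=0$ at the points of $S$ and $\Ric_f^m(v,v)>0$ for all null vectors $v\neq0$.
\item[(3)] $S$ contains no weakly outer trapped set.
\end{itemize}
If $n\leq7$, these are also equivalent to:
\begin{itemize}
\item[(4)] For each compact $K\subset S$ there is an $\varepsilon>0$ such that $K$ contains no closed trapped surface of the data $(h,k-\varepsilon h)$.
\end{itemize}
\end{thm}

Here, a weakly outer trapped set is a compact set whose boundary satisfies $H+P\leq0$ in the sense of supporting hypersurfaces; see Definition \ref{trapped}. A closed trapped surface is meant in the original sense of Penrose: it is smooth and both of its null expansions are negative. Thus, in the physical dimension, collapsing data either have a nonsingular development or are a limit of data to which Penrose's theorem applies. In particular, for such data, no singularity theorem which uses only the curvature and causality hypotheses of \cite{HP} can have a more general initial condition than Penrose's, apart from limiting cases.

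The implication from (2) to (3) is Penrose's argument. The new part is the construction of the development, which needs no sign condition on $P$.

\begin{thm}[Completeness Theorem] \label{complete} Let $(S,h,k)$ be asymptotically flat.
\begin{itemize}
\item[(1)] If $S$ contains no $\max(-P,0)$-trapped set, then it has a strictly convergent future development which is future nonspacelike complete.
\item[(2)] If $S$ contains no $|P|$-trapped set, then it has a strictly convergent development which is nonspacelike complete.
\item[(3)] If $k=0$, the development in \textup{(2)} can be chosen static, with spatial metric $h$. It then also satisfies the weak energy condition, provided $\scal_h\geq0$.
\end{itemize}
\end{thm}

The $|P|$-trapped sets, defined by $H\leq|P|$, are the weak form of the generalized trapped surfaces of Bray and Khuri \cite{BK}. The same method gives a converse to the topological singularity theorems of Gannon \cite{Ga} and Lee \cite{Lee}.

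\begin{thm}[Topological Theorem] \label{topology} Let $S$ be the interior of a compact connected $n$-manifold $X$ with nonempty boundary, where $n=3$ or $n\geq5$. Then the following are equivalent:
\begin{itemize}
\item[(1)] $\mathbb{R}\times S$ has a globally hyperbolic metric $-N^2dt^2+h$, with $N$ and $h$ independent of $t$, which is strictly convergent and nonspacelike complete.
\item[(2)] It has a globally hyperbolic metric of this form which is null complete and satisfies $\Ric_f^m(v,v)>0$ for some weight and all null vectors $v\neq0$.
\item[(3)] $\partial X$ is connected and $\pi_1(\partial X)\to\pi_1(X)$ is onto.
\end{itemize}
\end{thm}

These results have two limitations. First, we obtain a necessary and sufficient condition on the data only when $P$ has a sign. Example \ref{geon} shows that the sign assumption cannot simply be removed from Theorem \ref{converse}. Second, our developments satisfy the curvature hypotheses of the singularity theorems, but we do not obtain the dominant energy condition. Their lapse grows linearly, so they are not asymptotically flat as space-times.

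The proof has three steps. We first show that the absence of trapped sets yields a function $u$ whose Hessian is large on every hyperplane. This uses the Hahn--Banach theorem, in the manner of Sullivan \cite{Su} and Harvey and Lawson \cite{HL}; for $k=0$ the relation between such functions and minimal hypersurfaces was studied by Gromov \cite{Gr}. We then realize $(S,h)$ as a graph in a static space-time with spatial metric $h+du^2$. This is the ansatz of Bray and Khuri \cite{BK}, but in place of their equation we choose the lapse so that the space-time is strictly convergent and the graph contracts faster than the given data. Finally, we correct the second fundamental form in a thin layer, where the error has the favorable sign. This is a Lorentzian version of the smoothing of corners in \cite{Mi} and \cite{BH}. An idea related to Theorem \ref{converse}, that horizons can be removed in the absence of extremal surfaces, appears in the holographic work \cite{EPS}.

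\section{Trapped Sets}

We follow \cite{O} for causality theory. The second fundamental form of $S$ is $k(Y,Z)=g(\nabla_Y\mathbf{n},Z)$, where $\mathbf{n}$ is the future unit normal, and a hypersurface of $S$ with unit normal $\nu$ has mean curvature $H=\divergence\nu$. The data are \emph{asymptotically flat} if the complement of a compact set is a nonempty finite union of exterior regions of $\mathbb{R}^n$ on which
\[ |h-\delta|+r|\partial h|+r^2|\partial^2h|+r|k|\to0\qquad\text{as } r=|x|\to\infty. \]
For a symmetric two-tensor $B$ and a unit vector $\nu$, we write
\[ \tr_\nu B=\tr B-B(\nu,\nu), \qquad |d\phi|_\nu^2=\tr_\nu(d\phi\otimes d\phi). \]
Thus $P(\nu)=\tr_\nu k$. Summing over an orthonormal basis shows that $\tr B>0$ whenever $\tr_\nu B>0$ for all $\nu$.

\begin{defn} \label{trapped} A piece of smooth hypersurface $\Sigma\subset S$ with unit normal $\nu$ \emph{supports} a set $Z$ at $x\in Z\cap\Sigma$ if, near $x$, no point of $Z$ lies strictly on the side to which $\nu$ points. Let $q$ be a continuous function on unit vectors with $q(-\nu)=q(\nu)$. A nonempty compact set $Z$ is \emph{$q$-trapped} if $H(x)\leq q(\nu(x))$ whenever $\Sigma$ supports $Z$ at $x$. It is \emph{weakly outer trapped} if it is $(-P)$-trapped. \end{defn}

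A compact domain whose boundary has $H\leq q$ is $q$-trapped, and so is a closed hypersurface with $|H|\leq q$. Sets of this type were studied by White \cite{Wh}.

We first check that Penrose's theorem applies to these sets, using the weighted Raychaudhuri equation of \cite{C}.

\begin{lem} \label{riccati} Let $\gamma\colon[0,\infty)\to M$ be a future-directed null geodesic without conjugate points along which $\Ric_f^m(\gamma',\gamma')>0$. Let $\theta_T$ be the expansion along $\gamma|_{[0,T)}$ of the past null cone of $\gamma(T)$. Then $\theta_T(0)>(f\circ\gamma)'(0)$ for large $T$. Moreover, a null geodesic defined on $\mathbb{R}$ along which $\Ric_f^m(\gamma',\gamma')>0$ has a pair of conjugate points. \end{lem}

\begin{proof}
Let $w=1$ if $m<\infty$ and $w=e^{2f/(n-1)}$ if $m=\infty$, and set $y=w\,(\theta_T-(f\circ\gamma)')$. The inequality $\theta_T'\leq-\Ric(\gamma',\gamma')-\theta_T^2/(n-1)$ gives
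\[ y'\leq-w\Ric_f^m(\gamma',\gamma')-cy^2, \]
where $c=1/(n-1+m)$ in the first case and $c=1/((n-1)\sup w)$ in the second. Since $y$ is finite on $[1,T)$, we have $y(1)\geq-1/(c(T-1))$. Hence
\[ y(0)\geq-\frac{1}{c(T-1)}+\int_0^1w\Ric_f^m(\gamma',\gamma'), \]
which is positive for large $T$. If $\gamma$ were defined on $\mathbb{R}$ and had no conjugate points, then $y$ would be finite on $(-\infty,0]$. This is incompatible with $y(0)>0$ and $y'\leq-cy^2$.
\end{proof}

\begin{prop} \label{penrose} If $S$ is noncompact and has a development as in Theorem \ref{converse}\textup{(2)}, then $S$ contains no weakly outer trapped set. \end{prop}

\begin{proof}
Let $Z\subset S$ be nonempty and compact. The achronal boundary $\partial J^+(Z)=J^+(Z)\setminus I^+(Z)$ is noncompact, since otherwise its projection to $S$ along a timelike vector field would be open and compact. Join $Z$ to a divergent sequence in this boundary by null generators, with initial vectors of the form $\mathbf{n}+\nu_j$. By completeness their affine lengths tend to infinity. A subsequence therefore converges to a null geodesic $\gamma\colon[0,\infty)\to\partial J^+(Z)$ with $x=\gamma(0)\in Z$ and $\gamma'(0)=\mathbf{n}+\nu$. It is achronal, so it has no conjugate points.

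The sheet of the past null cone of $\gamma(T)$ along $\gamma$ is thus smooth near $x$, and cuts $S$ in a hypersurface $\Sigma$ with normal $\nu$ at $x$. Nearby points on the side to which $\nu$ points lie in $I^-(\gamma(T))$, which is disjoint from $Z$. Hence $\Sigma$ supports $Z$ at $x$. By Lemma \ref{riccati}, $H+P=\theta_T(0)>0$ at $x$ for large $T$.
\end{proof}

To pass from sets to smooth surfaces, we use the existence theorem for marginally outer trapped surfaces.

\begin{thm}[\cite{AM}, \cite{E}] \label{mots} Let $n\leq7$, and let $D_0$ and $\Omega$ be nonempty smooth compact domains in an initial data set, with $D_0$ in the interior of $\Omega$. Suppose that, for the outward normals, $H+P<0$ on $\partial D_0$ and $H+P>0$ on $\partial\Omega$, and that each component of $\Omega\setminus D_0$ meets both boundaries. Then there is a smooth compact domain $D$ with $D_0\subset D\subset\Omega$ and $H+P=0$ on $\partial D$. \end{thm}

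\begin{prop} \label{smooth} Let $n\leq7$, and let $\Omega$ be a connected smooth compact domain with $H+P>0$ on $\partial\Omega\neq\emptyset$. If the interior of $\Omega$ contains a weakly outer trapped set $Z$, then for every small $\varepsilon>0$ there is a nonempty smooth compact domain $D\subset\Omega$ with $H+P=\varepsilon$ on $\partial D$. \end{prop}

\begin{proof}
We claim that there is a constant $C>0$ with the following property. If $D\subset\Omega$ is a smooth compact domain containing $Z$ in its interior, and $d=\dist(Z,\partial D)$ is attained at $x\in Z$ and $y\in\partial D$, then
\begin{equation} \label{closest} (H+P)(y)\leq Cd. \end{equation}
Indeed, the minimizing segment from $y$ to $x$ contains no focal point of $\partial D$ before $x$. Bend $\partial D$ outward near $y$, keeping its tangent plane and lowering its principal curvatures by $\eta>0$. The new hypersurface has no focal point on the closed segment, so its inner parallel hypersurface at distance $d$ is smooth near $x$. This supports $Z$ at $x$, because points just beyond it are at distance less than $d$ from $\partial D$. By the Riccati equation, the derivative of $H$ along the segment is bounded below by the Ricci curvature. The derivative of $P$ is bounded as well. Thus $0\geq(H+P)(y)-(n-1)\eta-Cd$, and we let $\eta\to0$.

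Now let $\varepsilon<\min_{\partial\Omega}(H+P)$ be so small that $U=\{\dist(Z,\cdot)<\varepsilon/C\}$ has closure in the interior of $\Omega$. Choose a smooth compact neighborhood $D_0\subset U$ of $Z$, and add to it the components of $\Omega\setminus D_0$ which miss $\partial\Omega$. Choose a smooth function $\rho\geq\varepsilon$ which equals $\varepsilon$ outside $U$ and exceeds $H+P$ on $\partial D_0$. Theorem \ref{mots}, applied to $k-\rho h/(n-1)$, gives $D\supset D_0$ with $H+P=\rho$ on $\partial D$. By \eqref{closest}, $\partial D$ misses $U$, and so $\rho=\varepsilon$ on $\partial D$.
\end{proof}

\section{Existence of Convex Functions}

In this section $q\geq0$. For a function $\phi$ on $S$, define a function on unit vectors by
\[ \cL\phi(\nu)=\tr_\nu\Hess\phi-q(\nu)|d\phi|. \]
Then $\cL(\phi+\psi)\geq\cL\phi+\cL\psi$, and if $\chi'\geq0$,
\begin{equation} \label{chain} \cL(\chi\circ\phi)=\chi'\cL\phi+\chi''|d\phi|_\nu^2. \end{equation}
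We will use the following elementary fact several times.
\begin{itemize}
\item[($\ast$)] If $a$ and $b\geq0$ are continuous functions on a compact space and $a>0$ wherever $b=0$, then $a+\Lambda b>0$ for all large $\Lambda$.
\end{itemize}

\begin{prop} \label{duality} If a compact set $K\subset S$ contains no $q$-trapped set, then there is a $\phi\in C^\infty(S)$ with $\cL\phi>0$ over $K$. \end{prop}

\begin{proof}
Let $\mathcal{B}$ be the compact space of triples $(x,\nu,a)$, where $x\in K$ and $\nu,a\in T_xS$ satisfy $|\nu|=1$ and $|a|\leq q(\nu)$. Define a linear map $L\colon C^\infty(S)\to C(\mathcal{B})$ by
\[ L\phi(x,\nu,a)=\tr_\nu\Hess\phi+d\phi(a). \]
Its minimum over $a$ is $\cL\phi(\nu)$. If the conclusion fails, the image of $L$ misses the open convex cone of positive functions. The Hahn--Banach theorem then gives a probability measure $V$ on $\mathcal{B}$ with
\begin{equation} \label{balance} \int L\phi\,dV=0\qquad\text{for all }\phi\in C^\infty(S). \end{equation}
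Let $Z\subset K$ be the projection of the support of $V$. We show that $Z$ is $q$-trapped.

Suppose that $\Sigma$ supports $Z$ at $x$, with normal $\nu_0$ and $H>q(\nu_0)$. Let $\psi$ be a defining function for $\Sigma$ with $\nabla\psi(x)=\nu_0$. After subtracting $\dist(x,\cdot)^4$, we have $\psi(x)=0$ and $\psi<0$ at the other points of $Z$ near $x$. At $x$, the quantity $|d\psi|_\nu$ vanishes only for $\nu=\pm\nu_0$, and then $\cL\psi=H-q(\nu_0)>0$. By ($\ast$), there are a constant $\Lambda$ and a small closed ball $U$ about $x$ over which $\cL\psi+\Lambda|d\psi|_\nu^2>0$.

Let $\chi(s)=e^{-1/(s+\eta)}$ for $s>-\eta$ and $\chi(s)=0$ otherwise. For small $\eta>0$, we have $\chi''\geq\Lambda\chi'$ on $(-\infty,0]$ and $\psi<-\eta$ on $Z\cap\partial U$. The function which equals $\chi\circ\psi$ on $U$ and vanishes elsewhere therefore agrees near $Z$ with some $\phi\in C^\infty(S)$. By \eqref{chain}, $L\phi\geq0$ over $Z$ and $L\phi>0$ over $x$. This contradicts \eqref{balance}.
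\end{proof}

\begin{prop} \label{potential} Let $S$ be asymptotically flat, and suppose that $rq\to0$ at infinity. If $S$ contains no $q$-trapped set, then there is a smooth function $u$, equal to a positive multiple of $r$ outside a compact set, such that
\begin{equation} \label{jang} \tr_\nu\Hess u>q(\nu)\sqrt{1+|du|^2}\qquad\text{for all }\nu. \end{equation}
\end{prop}

\begin{proof}
At infinity, $r\Hess r$ approaches $\delta-dr^2$, whose trace over any hyperplane is at least $n-2$. So there is an $R$ with $\cL r\geq1/(2r)$ for $r\geq R$. Let $\phi_0$ be given by Proposition \ref{duality} for $K=S\setminus\{r>R+3\}$. Let $\zeta$ be a cutoff function supported in $K$ and equal to one outside $\{r>R+2\}$. Let $\chi$ be a smooth convex function with $\chi(s)=R+1$ for $s\leq R$ and $\chi(s)=s$ for $s\geq R+2$. Set
\[ \phi=\zeta\phi_0+\Lambda\chi(r), \]
where $\chi(r)$ is extended as a constant over the rest of $S$.

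By \eqref{chain}, $\cL\chi(r)\geq0$ everywhere and $\cL\chi(r)\geq1/(2r)$ for $r\geq R+2$. Thus for large $\Lambda$ we have $\cL\phi>0$ on $S$, and $\cL\phi\geq\Lambda/(2r)$ outside $K$. It follows that $q/\cL\phi$ is bounded, so a large multiple $u$ of $\phi$ satisfies $\cL u>q$. This implies \eqref{jang}.
\end{proof}

\section{Static Space-times}

We now turn such a function into a lapse. In the next proposition, all geometric quantities refer to $\bar h$.

\begin{prop} \label{static} Let $u$ be a proper function, bounded below, on a Riemannian manifold $(S,\bar h)$. Assume that
\begin{itemize}
\item[(a)] $\tr_\nu\Hess u>0$ whenever $|du|_\nu=0$,
\item[(b)] outside a compact set, $\tr_\nu\Hess u>0$ and $\tr_\nu\Hess u+u\Ric(\nu,\nu)>0$ for all $\nu$, and
\item[(c)] $(1+u^2)^{-1}\bar h$ is complete.
\end{itemize}
Then there is a positive increasing function $\chi$ such that, with $N=\chi(u)$, the metric $g=-N^2dt^2+\bar h$ is strictly convergent, $\inf N>0$, and $N^{-2}\bar h$ is complete. \end{prop}

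\begin{proof}
Let $e_0=N^{-1}\partial_t$. For a unit vector $\nu\in TS$ and $0\leq a\leq1$, the warped product formulas give
\[ \Ric_g(e_0+a\nu,e_0+a\nu)=(1-a^2)\frac{\Delta N}{N}+a^2\left(\Ric(\nu,\nu)+\frac{\tr_\nu\Hess N}{N}\right). \]
So $g$ is strictly convergent provided that
\begin{equation} \label{goal} N^{-1}\tr_\nu\Hess N>\max(0,-\Ric(\nu,\nu))\qquad\text{for all }\nu. \end{equation}

Choose $u_1\geq1$ so that (b) holds on $\{u\geq u_1\}$. For $\lambda\geq1$, let $\chi$ be a smooth convex function which equals $e^{\lambda s}$ for $s\leq u_1$ and is affine for $s\geq u_1+1$. On the compact set $\{u\leq u_1\}$,
\[ N^{-1}\tr_\nu\Hess N=\lambda\left(\tr_\nu\Hess u+\lambda|du|_\nu^2\right). \]
By (a) and ($\ast$), this tends uniformly to infinity with $\lambda$, so we can fix $\lambda$ such that \eqref{goal} holds there.

For $s\geq u_1$, the function $s\chi'-\chi$ is nondecreasing, and it is nonnegative at $u_1$. Hence $\chi'/\chi\geq1/s$, and on $\{u\geq u_1\}$ we get
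\[ N^{-1}\tr_\nu\Hess N\geq u^{-1}\tr_\nu\Hess u. \]
Now \eqref{goal} follows from (b). Finally, $\chi$ grows linearly, so $N^{-2}\bar h$ is complete by (c).
\end{proof}

We need to know that completeness survives a perturbation near a tilted slice. With $g$ as above, let $F$ be a function on $S$ with $N|dF|_{\bar h}\leq c<1$. Set $\tau=t+F$ and fix $c'\in(c,1)$. We call a metric $\tilde g$ on $\{\tau\geq0\}$ \emph{admissible} if it equals $g$ on $\{\tau\geq1\}$ and its nonzero nonspacelike vectors are timelike for $-(N/c')^2dt^2+\bar h$. The metric $g$ is admissible, and admissibility is preserved by $C^0$-small changes with compact support in $\{\tau<1\}$.

\begin{lem} \label{completeness} An admissible metric is a future nonspacelike complete future development of $\{\tau=0\}$. \end{lem}

\begin{proof}
A future-directed nonspacelike curve $(t,x)$ satisfies $|\dot x|_{\bar h}\leq N\dot t/c'$, and hence $\dot\tau\geq(1-c/c')\dot t>0$. If $\tau$ is bounded along the curve, then so is $t$, and $x$ has finite length in the complete metric $N^{-2}\bar h$. The curve then has endpoints. Thus every past-inextendible nonspacelike curve reaches $\{\tau=0\}$, while $\tau$ and $t$ tend to infinity along every future-inextendible one.

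A future-inextendible nonspacelike geodesic is therefore eventually a geodesic of $g$, along which $N^2\dot t$ is constant. As $\inf N>0$, the derivative $\dot t$ is bounded, so the affine parameter tends to infinity.
\end{proof}

The last lemma of this section provides ends with an arbitrary cross-section.

\begin{lem} \label{ends} Let $S$ be the union of a compact manifold $X$ and a collar $\partial X\times[0,\infty)$ with coordinate $r$. Let $u$ be a function on $S$ equal to $r\log r$ for large $r$, and let $u_0\in\mathbb{R}$. Let $h_0$ be a metric for which \textup{(a)} holds at the critical points of $u$ and on $\{u\leq u_0\}$. Then there is a metric $\bar h$, equal to $h_0$ on $\{u\leq u_0\}$, for which \textup{(a)}, \textup{(b)} and \textup{(c)} hold. \end{lem}

\begin{proof}
Fix a metric $\sigma$ on $\partial X$, and change $h_0$ so that for large $r$ it equals
\[ dr^2+b^2\sigma,\qquad b=r(\log r)^{3/4}. \]
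There, $\Hess u$ is positive definite. The form $\Ric+u^{-1}((\Delta u)h_0-\Hess u)$ has no mixed terms, and its radial eigenvalue is
\[ (n-1)\left(\frac{u'b'}{ub}-\frac{b''}{b}\right)=\frac{n-1+o(1)}{r^2}. \]
Its tangential eigenvalues are
\[ O(b^{-2})+\frac{u''}{u}-\frac{b''}{b}+(n-2)\frac{b'}{b}\left(\frac{u'}{u}-\frac{b'}{b}\right)=\frac{n-1+o(1)}{4r^2\log r}. \]
So (b) holds on $\{u\geq u_1\}$ for some $u_1>u_0$. Condition (c) holds because $\int dr/(r\log r)$ diverges.

Let $\xi$ be a nondecreasing function which vanishes on $(-\infty,u_0]$, has $\xi'>0$ on $(u_0,u_1]$, and is eventually constant. Set $\bar h=e^{2\Lambda\xi(u)}h_0$. This does not affect (b) or (c). On a hyperplane annihilated by $du$, the Hessian of $u$ changes by $\Lambda\xi'(u)|du|^2h_0$. So (a) holds for large $\Lambda$, by ($\ast$).
\end{proof}

\section{The Gluing Lemmas}

Near a spacelike hypersurface $S$, write $g=-ds^2+h_s$ in Gaussian coordinates, so that $k=\frac12\dot h_0$. For $v=\partial_s+Y$ with $Y\in TS$,
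\begin{equation} \label{gauss} \Ric(v,v)=-\tfrac12\left(\tr\ddot h_s-\ddot h_s(Y,Y)\right)+E, \end{equation}
where $E$ is a smooth function of $Y$, the spatial two-jet of $h_s$, and the spatial one-jet of $\dot h_s$. The first term shows that a sudden decrease of $\tr_\nu k$ for all $\nu$ creates positive curvature in all nonspacelike directions.

\begin{lem} \label{shell} Let $g$ be a strictly convergent metric on a manifold with spacelike past boundary $S$, inducing the data $(h,k')$. Let $\kappa\in C_c^\infty(S)$, and let $\beta$ be a symmetric two-tensor with $\tr_\nu\beta>0$ over $\supp\kappa$ for all $\nu$. Then there is a strictly convergent metric inducing $(h,k'+\kappa^2\beta)$. It can be chosen arbitrarily $C^0$-close to $g$, and equal to $g$ outside any given neighborhood of $\supp\kappa$. \end{lem}

\begin{proof}
The expression $\tr\beta-\beta(Y,Y)$, for $|Y|\leq1$, is a convex combination of $\tr\beta$ and some $\tr_\nu\beta$. So there are $c,s_0>0$ such that it is at least $c$ on $\supp\kappa\times[0,s_0]$, for all metrics close enough to $h_s$. We may take $s_0$ as small as we like. Fix a cutoff function $\zeta\colon[0,\infty)\to[0,1]$ which is supported in $[0,s_0)$ and equals one near $0$. Set
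\[ \tilde h_s=h_s+2\eta(s)\kappa^2\beta,\qquad \eta(s)=\zeta(s)\frac{1-e^{-\Lambda s}}{\Lambda}. \]
Since $\eta(0)=0$ and $\eta'(0)=1$, the metric $\tilde g=-ds^2+\tilde h_s$ induces the required data.

With $e=\zeta(s)e^{-\Lambda s}\in[0,1]$, we have uniformly as $\Lambda\to\infty$
\[ \eta=o(1),\qquad \eta'=e+o(1),\qquad \eta''=-\Lambda e+o(1). \]
The spatial one-jet of $\kappa^2\beta$ is pointwise $O(|\kappa|)$, so the term $E$ in \eqref{gauss} changes by at most $Ce|\kappa|+o(1)$. Let $c_0>0$ be a lower bound for $\Ric_g(\partial_s+Y,\partial_s+Y)$ on $\supp\kappa\times[0,s_0]$, for $|Y|_{h_s}\leq1$. If $v=\partial_s+Y$ is nonspacelike for $\tilde g$, then
\[ \Ric_{\tilde g}(v,v)\geq c_0+e\left(c\Lambda\kappa^2-C|\kappa|\right)-o(1)\geq c_0-\frac{C^2}{4c\Lambda}-o(1). \]
This is positive for large $\Lambda$.
\end{proof}

\begin{lem} \label{glue} Let $g^+$ and $g^-$ be strictly convergent metrics on the future and past sides of $S$, inducing the same data. Then $g^+$ can be changed, remaining strictly convergent and keeping its data, so that it joins $g^-$ smoothly. The change is a locally finite sequence of arbitrarily $C^0$-small changes, with compact supports arbitrarily close to $S$. \end{lem}

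\begin{proof}
Write $g^\pm=-ds^2+h_s^\pm$ and extend $h_s^-$ smoothly to small $s>0$. Then $h_s^--h_s^+$ vanishes to second order at $s=0$. Let $\kappa\colon S\to[0,1]$ have compact support. Let $\zeta(s)=\zeta_0(\varepsilon\log(s/\varepsilon))$, where $\zeta_0$ takes values in $[0,1]$, equals one on $(-\infty,-1]$, and vanishes on $[0,\infty)$. Then $\zeta$ equals one near $s=0$, vanishes for $s\geq\varepsilon$, and satisfies $|s\zeta'|+|s^2\zeta''|=O(\varepsilon)$. Replace $h_s^+$ by
\[ h_s^++\kappa\zeta(s)(h_s^--h_s^+). \]

Where the metric has changed, its second $s$-derivative is within $O(\varepsilon)$ of a convex combination of $\ddot h_0^+$ and $\ddot h_0^-$. The other quantities in \eqref{gauss} are within $O(\varepsilon)$ of their common values on $S$. As \eqref{gauss} is affine in $\ddot h_s$, the new metric is strictly convergent for small $\varepsilon$.

The new metric agrees with $g^-$ near the interior of $\{\kappa=1\}\subset S$, and wherever the old one did. It remains to repeat this for a locally finite family of functions $\kappa$ for which these interiors cover $S$.
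\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{complete}]
We begin with (1). Let $q=\max(-P,0)$, and let $u$ be given by Proposition \ref{potential}. Set
\[ \bar h=h+du^2,\qquad W=\sqrt{1+|du|_h^2}. \]

We verify the hypotheses of Proposition \ref{static}. The Hessians for the two metrics are related by $\Hess_{\bar h}u=W^{-2}\Hess_hu$. On a hyperplane annihilated by $du$ the two metrics agree, so (a) follows from \eqref{jang}. At infinity $u=Ar$, and $\bar h$ approaches, in the scale-invariant $C^2$ sense, the cone $(1+A^2)dr^2+r^2g_{S^{n-1}}$. This cone has nonnegative Ricci curvature, so $u\Ric_{\bar h}\geq-o(1/r)$. On the other hand, $r\Hess_hr$ approaches a form whose eigenvalues with respect to the cone metric are $0,1,\dots,1$. So the trace of $\Hess_{\bar h}u$ over any hyperplane is at least a positive multiple of $1/r$. This gives (b), and (c) holds since $\bar h\geq h$.

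Let $g=-N^2dt^2+\bar h$, with $N=\chi(u)$, be the resulting strictly convergent metric. Let $F$ be a function of $u$ with $N\,dF=du$. Since $|du|_h$ is bounded,
\[ N|dF|_{\bar h}=W^{-1}|du|_h\leq c<1. \]
In terms of $\tau=t+F$,
\[ g=-N^2d\tau^2+2N\,d\tau\,du+h. \]
Thus the slice $\{\tau=0\}$ has induced metric $h$, shift one-form $N\,du$, and lapse $NW$. As $h$ is independent of $\tau$, its second fundamental form is
\begin{equation} \label{graph} k'=-\frac{1}{W}\left(\Hess_hu+\frac{\chi'(u)}{\chi(u)}du\otimes du\right). \end{equation}
Let $\beta=k-k'$. Taking traces with respect to $h$ and using \eqref{jang}, we find
\[ \tr_\nu\beta\geq P(\nu)+W^{-1}\tr_\nu\Hess_hu>P(\nu)+q(\nu)\geq0. \]

Choose compactly supported functions $\kappa_j$ on $S$, with locally finite supports, such that $\sum\kappa_j^2=1$. Apply Lemma \ref{shell} to $\kappa_1,\kappa_2,\dots$ in turn. We take the changes to have locally finite supports in $\{\tau<1\}$, and to be so small that each metric is admissible. The result is a smooth, admissible, strictly convergent metric on $\{\tau\geq0\}$ which induces $(h,k)$. Now (1) follows from Lemma \ref{completeness}.

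For (2), note that a $\max(\pm P,0)$-trapped set is $|P|$-trapped. So (1) applies to both $(h,k)$ and $(h,-k)$. Reverse the time orientation of the second development, and join the two by Lemma \ref{glue}, keeping the first admissible. Lemma \ref{completeness} applies to each half, so $S$ is a Cauchy surface and the space-time is nonspacelike complete.

For (3), take $q=0$ in Proposition \ref{potential}. The same verification shows that Proposition \ref{static} applies with $\bar h=h$, and Lemma \ref{completeness} applies with $F=0$ in both time directions. The Einstein tensor of the static metric satisfies
\[ G(e_0+a\nu,e_0+a\nu)=\tfrac12(1-a^2)\scal_h+a^2\Ric_g(e_0+\nu,e_0+\nu), \]
which is nonnegative for $0\leq a\leq1$ if $\scal_h\geq0$.
\end{proof}

\begin{remark} Lemma \ref{glue} changes only the future side. Hence, if $S$ is a Cauchy surface of a given strictly convergent space-time and satisfies the hypothesis of Theorem \ref{complete}(1), then the space-time can be made future complete without changing the past of $S$. \end{remark}

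\begin{proof}[Proof of Theorem \ref{converse}]
Taking $f=0$ shows that (1) implies (2), and (2) implies (3) by Proposition \ref{penrose}. Since $|P|=-P$, Theorem \ref{complete}(2) shows that (3) implies (1).

Assume (3), and let $K$ be compact. Proposition \ref{duality} with $q=-P$ gives a function $\phi$ with $\cL\phi>0$ over $K$. A closed trapped surface $\Sigma\subset K$ of $(h,k-\varepsilon h)$ satisfies $|H|<q+(n-1)\varepsilon$. At a maximum of $\phi|_\Sigma$, we would have
\[ 0\geq\Delta_\Sigma\phi\geq\tr_\nu\Hess\phi-|H||d\phi|\geq\cL\phi-(n-1)\varepsilon|d\phi|. \]
This is impossible for small $\varepsilon$, which proves (4).

Finally, suppose that $n\leq7$ and that $Z$ is a weakly outer trapped set. For large $R$, Proposition \ref{smooth} applies to $\Omega=S\setminus\{r>R\}$. For all small $\varepsilon$, it gives a closed hypersurface in $\Omega$ with $P+H=\varepsilon$, and hence with $P-H=2P-\varepsilon<0$. Passing to $k-\varepsilon h$ lowers both expansions by $(n-1)\varepsilon$, so the hypersurface becomes trapped. Thus (4) fails.
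\end{proof}

\begin{proof}[Proof of Theorem \ref{topology}]
Clearly (1) implies (2). Regard $S$ as $X$ with an infinite collar attached.

Assume (2). Global hyperbolicity means that the optical metric $N^{-2}h$ is complete. If (3) fails, then the preimage of the collar in the universal cover of $S$ has at least two components. Choose a sequence of points in each of two components, whose optical distances from the preimage of $X$ tend to infinity. The minimizing optical geodesics joining them meet the preimage of $X$. After applying deck transformations, a subsequence converges to an optical line. Its null lift is achronal in the covering space-time, so it has no conjugate points. It is also complete, which contradicts Lemma \ref{riccati}.

Assume (3). Then $X$ has a handle decomposition with all indices at most $n-2$. For $n=3$, the loop theorem and the Poincar\'e conjecture show that $X$ is a handlebody, possibly nonorientable. For $n\geq5$, we use Wall's theorem \cite{Wa} that a compact $n$-manifold which is $j$-connected relative to its boundary, with $j\leq n-4$, can be built on that boundary without handles of index at most $j$. We take $j=1$ and turn the decomposition upside down.

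So $S$ has a Morse function $u$ with indices at most $n-2$ which equals $r\log r$ for large $r$. At each critical point, $\Hess u$ is positive on some plane. By making the metric small on this plane, we obtain a metric $h_0$ with $\tr_\nu\Hess u>0$ for all $\nu$ at the critical points; compare \cite{Sha}. Now (1) follows from Lemma \ref{ends} with $u_0<\min u$, Proposition \ref{static}, and Lemma \ref{completeness} with $F=0$.
\end{proof}

\section{Examples and Conclusion}

Asymptotic flatness is not essential if one only prescribes the data on a compact region.

\begin{thm} Let $(\Omega,h,k)$ be a compact, nowhere expanding initial data set with $H+P>0$ on $\partial\Omega\neq\emptyset$. Then $\Omega$ is contained in a noncompact initial data set with a strictly convergent, future nonspacelike complete future development if and only if $\Omega$ contains no weakly outer trapped set. \end{thm}

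\begin{proof}
The condition is necessary by Proposition \ref{penrose}. For the converse, extend the data slightly and let $q=\max(-P,0)$. Let $s$ be the signed distance from $\partial\Omega$, negative in $\Omega$. By \eqref{chain} and ($\ast$), $\cL e^{\Lambda s}>0$ near $\partial\Omega$ for large $\Lambda$. The proof of Proposition \ref{potential}, with $e^{\Lambda s}$ in place of $r$, gives a function $u$ on $\Omega$ which satisfies \eqref{jang} and, near $\partial\Omega$, is a function of $s$ with positive derivative. By \eqref{jang} it has no interior maximum.

Attach an infinite collar, and extend $u$ over it without critical points so that $u=r\log r$ for large $r$. Apply Lemma \ref{ends} to an extension of $h+du^2$, with $u_0=u|_{\partial\Omega}$, and then apply Proposition \ref{static}. Define $F$ by $N\,dF=\zeta(u)\,du$. Here $\zeta$ is a cutoff which equals one on $\Omega$ and vanishes soon enough that $N|dF|_{\bar h}\leq c<1$. On $\Omega$, the slice $\{\tau=0\}$ has metric $h$ and second fundamental form \eqref{graph}. We conclude by Lemma \ref{shell}, with $\kappa=1$ on $\Omega$, and Lemma \ref{completeness}.
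\end{proof}

The following familiar example, for which see \cite{EGP}, shows that condition (3) of Theorem \ref{converse} does not imply condition (2) for general data.

\begin{ex} \label{geon} Let $(T,X,\omega)$ be Kruskal coordinates on the Schwarzschild space-time, so that the area radius is an increasing function of $X^2-T^2$. Take the slice $T=\psi(X)$, where $\psi\leq0$ is a small, even, compactly supported function with $|\psi'|<1$ and $\psi(0)<0$. Its quotient by $(X,\omega)\mapsto(-X,-\omega)$ is an asymptotically flat data set on $\mathbb{RP}^3$ minus a point.

Since $|X|-T>0$ on the slice, every level set of $|X|$ has $H+P>0$ in the direction of increasing $|X|$. Each nonempty compact set is supported by one of these level sets, so there is no weakly outer trapped set. However, the slice is not simply connected. By the Gannon--Lee theorem \cite{Ga,Lee}, every development with nonnegative Ricci curvature in null directions is future null incomplete. Theorem \ref{complete} detects the obstruction, because the projective plane $\{X=0\}$ is minimal, and hence $\max(-P,0)$-trapped. \end{ex}

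This leaves open the exact criterion when $P$ changes sign. By Proposition \ref{penrose} and Theorem \ref{complete}, it lies between the absence of $(-P)$-trapped sets and the absence of $\max(-P,0)$-trapped sets.

A second question is whether staticity can be removed from Theorem \ref{topology}. In dimension $3+1$, that theorem says that the tame Cauchy surfaces of nonsingular, strictly convergent static space-times are exactly the open handlebodies, of any genus. We do not know whether a nonspacelike complete, strictly convergent space-time can have a Cauchy surface with two ends.

\end{document}
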